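\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\btop}{\mathrm{BTop}}
\newcommand{\bo}{\mathrm{BO}}
\newcommand{\bdiff}{\mathrm{BDiff}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{dualitytheorem*}{Duality Theorem}
\newtheorem*{vanishingtheorem*}{Vanishing Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\title[Duality for families of h-cobordisms by stabilization]{Duality for Topologically Trivial Families of Smooth h-cobordisms by Stabilization}
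\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jain's duality theorem for the smooth structure class of a topologically trivial family of smooth h-cobordisms. The vanishing theorem, which is Jain's formulation of the Rigidity Conjecture of Goette and Igusa, follows. We show that the difference between the two sides of the duality formula is unchanged by stabilization. Once the ends of the family have large even dimension, this difference is pulled back from a cohomology group that vanishes by the Farrell--Hsiang calculation for disks. No fiberwise Morse theory is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An h-cobordism of dimension $n$ has two Whitehead torsions, one for each end. Milnor~\cite{Mil66} showed that they are conjugate up to the sign $(-1)^{n-1}$.

There is a parallel statement for bundles $W\to B$ of smooth h-cobordisms that are fiberwise homeomorphic to a product. The index theory of Dwyer, Weiss, and Williams~\cite{DWW03} assigns to each end of such a bundle a \emph{smooth structure class}
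\[
\Theta(W,\partial_iW)\in\pi_0\Gamma_B\h^\%_B(W)\otimes\Q ,\qquad i=0,1,
\]
which is the rational obstruction to being stably a smooth product on that end. We give a new proof of the two main theorems of Jain~\cite{Jai21}.

\begin{dualitytheorem*}[Theorem~\ref{thm:duality}]
Every topologically trivial family $W\to B$ of smooth h-cobordisms of fiber dimension $n$ satisfies
\[
\Theta(W,\partial_0W)=(-1)^{n-1}\,\Theta(W,\partial_1W).
\]
\end{dualitytheorem*}

\begin{vanishingtheorem*}[Theorem~\ref{thm:vanishing}]
If the ends $M$ and $M'$ of such a family have even dimensional fibers, then $\Theta(W,M)-\Theta(W,M')=0$.
\end{vanishingtheorem*}

The base is any compact smooth manifold. There is no restriction on $n$, nothing is assumed orientable, and the fibers of the ends may have boundary.

Milnor's proof turns a Morse function upside down, and the argument of~\cite{Jai21} aims to do the same in families. We never compute either class. Instead we move the question to high dimensions, where a homeomorphism of even dimensional bundles is rationally indistinguishable from a diffeomorphism on tangent spaces.

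\subsection{Proof Summary}

Write $\Theta_i=\Theta(W,\partial_iW)$, and let $g\colon\partial_1W\to\partial_0W$ be the homeomorphism given by the topological trivialization.

\begin{enumerate}\addtocounter{enumi}{-1}
\item We quote two things besides classical smoothing theory. One is the theory of Dwyer, Weiss, and Williams that defines $\Theta$ (Theorems~\ref{thm:index} and~\ref{thm:stable}). The other is the vanishing of $\pi_*\bdiff_\partial(D^d)\otimes\Q$ in a range of degrees for even $d$ (Theorem~\ref{thm:FH}).
\item The class $\Theta$ makes sense for any fiberwise homeomorphism of smooth bundles, and it is additive under composition. Hence $\Theta_0-\Theta_1=\Theta(g\times\id_I)$.
\item The class of a homeomorphism is a characteristic class of its topological derivative (Proposition~\ref{prop:local}). So it satisfies excision, and $\Theta(g\times\id_I)=0$ when the ends have large even dimension (Proposition~\ref{prop:large}).
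\item Stabilization preserves $\Theta_0$. By excision it negates $\Theta_1$ (Lemma~\ref{lem:sign}). It therefore preserves $\Theta_0-(-1)^{n-1}\Theta_1$, and we stabilize until step (2) applies.
\end{enumerate}

\section{Related Work}

\subsection{Comparison to prior work of Goette, Igusa, Williams, and Jain}

The smooth structure class was introduced by Goette, Igusa, and Williams~\cite{GIW14}, building on~\cite{DWW03}. Goette and Igusa~\cite{GI14} identified its image in the homology of the base with a relative higher torsion invariant. That image is zero for closed even dimensional fibers, and they conjectured that the class itself is zero. Jain~\cite[\S2.1]{Jai21} explains why the conjecture should be read as the Vanishing Theorem above.

The only earlier proof we know of is the one in~\cite{Jai21} and the thesis~\cite{JaiT}. It uses the existence of fiberwise generalized Morse functions, Igusa's stratified deformations of their critical loci~\cite{Igu05}, and a sequence of fiberwise Poincar\'e--Hopf theorems. We take the definitions and the statements from~\cite{Jai21}, but use none of the results proved there.

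\subsection{Nearby literature}

The sign in Lemma~\ref{lem:sign} reflects the classical fact that turning a concordance or h-cobordism upside down anticommutes with stabilization; see Hatcher~\cite{Hat78} and Vogell~\cite{Vog85}. We prove the version we need.

The distinction between even and odd dimensions enters once, through the theorem of Farrell and Hsiang~\cite{FH78}. That theorem concerns a single disk of large dimension. What is proved here is the passage to arbitrary bundles in every dimension. Randal-Williams~\cite{RW17} has a second proof of the disk theorem, with a better range, that uses neither $A$-theory nor duality of h-cobordisms. Proposition~\ref{prop:large} is a rational counterpart of another observation of Randal-Williams, recorded in~\cite[\S2.1]{Jai21}: tangentially homeomorphic bundles with closed fibers are diffeomorphic by smoothing theory.

The algebraic $K$-theory Euler class on $\btop(d)$ is studied by orthogonal calculus in~\cite[\S9.3]{KRW21}, and a self-dual refinement of the $A$-theory characteristic is constructed in~\cite{WW14}. Neither is needed below.

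\section{Characteristics of topologically trivial families}

This section fixes the definitions and states what we need from~\cite{DWW03}. Throughout, $B$ is a compact smooth manifold of dimension $q$, and a \emph{bundle} is a fiber bundle over $B$ with compact manifold fibers. Maps, isotopies, boundaries, collars, tangent bundles, and dimensions of bundles are all meant fiberwise. Corners are rounded when necessary. We put $I=[0,1]$ and $J=[-1,1]$.

\subsection{Families and their stabilization}\label{subsec:families}

\begin{defn}
A \emph{topologically trivial family of smooth h-cobordisms} is a smooth bundle $W$ with $\partial W=M_0\cup(\partial M_0\times I)\cup M_1$, together with a homeomorphism $h\colon W\to M_0\times I$ that is the identity on the bottom $\partial_0W=M_0$ and on the side $\partial M_0\times I$. On the top $\partial_1W=M_1$ it restricts to a homeomorphism $g\colon M_1\to M_0$.

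The \emph{reverse} family $\overline W$ is the same bundle read from $M_1$ to $M_0$, with trivialization
\[
\bar h=(g^{-1}\times r)\circ h\colon W\to M_1\times I,\qquad r(t)=1-t .
\]
\end{defn}

The map $h$ is part of the data, as it is for a point in the homotopy fiber of the map from smooth to topological h-cobordisms. By uniqueness of collars we may assume, after an isotopy, that $h$ is the identity on collars of the bottom and the side, and is $g\times\id$ on a collar of the top. Then $g$ is a diffeomorphism near $\partial M_1$, and $\bar h$ is normalized in the same way.

The (lower) \emph{stabilization} $\sigma W$ is $W\times J$, regarded as a family with bottom $M_0\times J$. In detail, take $\epsilon$ so small that $h$ is the identity on $M_0\times[0,2\epsilon]$, and consider the arc
\[
\Lambda=([\epsilon,1]\times\partial J)\cup(\{1\}\times J)\subset I\times J .
\]
Let $\beta$ be a homeomorphism of $I\times J$ that fixes $\{0\}\times J$, carries $\Lambda$ onto $\{1\}\times J$, and is a diffeomorphism apart from relocating the two upper corners. Relocate the corners of $W\times J$ in the same way, and put $\sigma h=(\id_{M_0}\times\beta)\circ(h\times\id_J)$. After rounding corners, $\sigma h$ agrees with $h\times\id_J$ up to isotopy and composition with diffeomorphisms.

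The top of $\sigma W$ is $(h\times\id_J)^{-1}(M_0\times\Lambda)$. It consists of two copies of $W$, each with a collar of the bottom removed, joined by $M_1\times J$. After rescaling collars, the top and the restriction of $\sigma h$ to it are therefore
\begin{equation}\label{eq:top}
V=W\cup_{M_1}\overline W,\qquad v\colon V\to M_0\times[0,2].
\end{equation}
Here $v$ is $h$ on $W$, and is $h$ followed by $(x,t)\mapsto(x,2-t)$ on $\overline W$. Note that $(V,v)$ is itself a topologically trivial family with bottom $M_0$.

\subsection{The Dwyer--Weiss--Williams index theorem}

For a spectrum $\J$ and a bundle $X$, let $\Gamma_B\J^\%_B(X)$ be the space of sections of the bundle over $B$ with fibers $\Omega^\infty((X_b)_+\wedge\J)$. For the sphere spectrum $\Sph$ and for Waldhausen's $A(*)$ these spaces are written $\Gamma_BQ_B(X)$ and $\Gamma_BA^\%_B(X)$. Let $\h$ be the homotopy fiber of the unit $\eta\colon\Sph\to A(*)$, and put
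\[
G(X)=\pi_0\Gamma_B\h^\%_B(X)\otimes\Q .
\]
This is a covariant homotopy functor of $X$, and we omit its induced maps from the notation. Each bundle that we build from $W$ maps to $M_0$ by $h$ and a projection, so all classes can be compared in $G(M_0)\cong G(W)$.

Let $\xi$ be a Euclidean bundle of rank $n$ over $Z$, and let $Z_0\subset Z$. Write $\Gamma(Z,Z_0;\xi,\J)$ for the space of sections of the bundle with fibers $\Omega^\infty(\xi_z^\bullet\wedge\J)$, equipped with a nullhomotopy over $Z_0$. Here $\xi_z^\bullet$ is the one point compactification. If $X$ has tangent bundle $\tau$, fiberwise Poincar\'e duality is an equivalence
\[
\wp\colon\Gamma(X,\partial X;\tau,\J)\xrightarrow{\ \simeq\ }\Gamma_B\J^\%_B(X).
\]
It is natural in $\J$ and for homeomorphisms. For a codimension zero subbundle of $X$, it turns extension by zero into the map induced by the inclusion.

A topological bundle $X$ has an excisive Euler characteristic $\chi^\%(X)\in\Gamma_BA^\%_B(X)$, and a smooth bundle has a Becker--Gottlieb transfer $\tr(X)\in\Gamma_BQ_B(X)$. The following theorem describes both in terms of the tangent bundle. It is summarized in~\cite[\S5.1]{Jai21}, where the boundary conditions are left implicit.

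\begin{theorem}[{\cite[Part I, in particular Theorems 3.18, 4.13, 5.4]{DWW03}}]\label{thm:index}
\leavevmode
\begin{enumerate}
\item[(a)] A Euclidean bundle $\xi$ with a splitting $\xi|_{Z_0}\cong\xi_0\oplus\R$ has an Euler section $e^t(\xi)\in\Gamma(Z,Z_0;\xi,A(*))$, pulled back from the pair $(\btop(n),\btop(n-1))$.
\item[(b)] Vector bundle structures on $\xi$ and $\xi_0$ for which the splitting is linear determine a lift of $e^t(\xi)$ along $\eta$, that is, a section $e^d(\xi)\in\Gamma(Z,Z_0;\xi,\Sph)$ and a path from $\eta e^d(\xi)$ to $e^t(\xi)$. The lift is pulled back from $(\bo(n),\bo(n-1))$.
\item[(c)] Let $X$ be a topological bundle, with $\tau$ split along $\partial X$ by a collar. There is a canonical path from $\wp e^t(\tau)$ to $\chi^\%(X)$. If $X$ is smooth, there is also a canonical path from $\wp e^d(\tau)$ to $\tr(X)$.
\end{enumerate}
\end{theorem}

\subsection{The smooth structure class}

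Let $L(X)$ be the set of components of the homotopy fiber of $\eta\colon\Gamma_BQ_B(X)\to\Gamma_BA^\%_B(X)$ over $\chi^\%(X)$. It depends only on the topological bundle $X$. When it is nonempty, it is a torsor for $\pi_0\Gamma_B\h^\%_B(X)$. If $X$ is smooth, the paths in Theorem~\ref{thm:index} join $\eta\,\tr(X)$ to $\chi^\%(X)$, and so determine an element $\lambda(X)\in L(X)$.

\begin{defn}
The \emph{class of a homeomorphism} $f\colon X\to X'$ of smooth bundles is
\[
\Theta(f)=\lambda(X)-f^*\lambda(X')\in G(X).
\]
\end{defn}

It is immediate that $\Theta(f)$ depends only on the isotopy class of $f$, that it is zero for a diffeomorphism, and that
\begin{equation}\label{eq:comp}
\Theta(f'\circ f)=\Theta(f')+\Theta(f).
\end{equation}

The smooth structure class $\Theta(W,\partial_0W)$ of~\cite[\S3.4 and \S6.1]{Jai21} is represented by the relative transfer $\tr(W)-\tr(M_0)$ together with a nullhomotopy of its image under $\eta$. The nullhomotopy runs along the paths of Theorem~\ref{thm:index} to $\chi^\%(W)-\chi^\%(M_0)$, and then by means of $h$ to the relative characteristic of the product family, which is the base point. Subtracting the same expression for the product family cancels the terms involving $M_0$ and leaves $\lambda(W)-h^*\lambda(M_0\times I)$. The class of the other end is that of the reverse family. Thus
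\begin{equation}\label{eq:def}
\Theta(W,\partial_0W)=\Theta(h),\qquad\Theta(W,\partial_1W)=\Theta(\bar h).
\end{equation}

Dwyer, Weiss, and Williams show that the two relative characteristics give a homotopy cartesian square whose sources are the \emph{stable} spaces of smooth and topological h-cobordisms. The smooth structure class comes from the induced map of homotopy fibers; see~\cite[\S3.3]{Jai21}. We use only the fact that this map is defined on the stable space.

\begin{theorem}[{\cite[Corollary 12.3]{DWW03}}]\label{thm:stable}
For every topologically trivial family $(W,h)$ we have $\Theta(\sigma W,\partial_0\sigma W)=\Theta(W,\partial_0W)$. Equivalently, $\Theta(h\times\id_J)=\Theta(h)$.
\end{theorem}

\begin{rmk}
The unit $\eta$ is an isomorphism on $\pi_0$, so it is rationally split injective. Hence $G(W)$ maps to zero in $\pi_0\Gamma_BQ_B(W)\otimes\Q$, contrary to the short exact sequence displayed in~\cite[\S5.5]{Jai21}. The class $\Theta$ is carried by the nullhomotopy rather than by the transfer. For this reason we work with lifts throughout.
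\end{rmk}

\section{A local formula for the smooth structure class}

In Subsection~\ref{subsec:universal} we express $\Theta(f)$ as the pullback of a universal class and deduce excision. In Subsection~\ref{subsec:large} we deduce a vanishing result in large even dimensions.

\subsection{The universal class}\label{subsec:universal}

For a pair $(Z,Z_0)$ carrying a Euclidean bundle $\xi$ of rank $n$, put
\[
\HH(Z,Z_0)=\prod_jH^{n+j}(Z,Z_0;\pi_j\h\otimes\Q^w),
\]
where $\Q^w$ is the orientation system of $\xi$. The rationalization of $\h$ is a product of Eilenberg--Mac\,Lane spectra. So the Thom isomorphism gives a natural map $\pi_0\Gamma(Z,Z_0;\xi,\h)\to\HH(Z,Z_0)$, which is a rational isomorphism for finite complexes. In particular, $\wp$ identifies $\HH(X,\partial X)$ with $G(X)$.

Consider the homotopy pullback
\[
P_n=\bo(n)\times^h_{\btop(n)}\bo(n),
\]
which classifies Euclidean bundles of rank $n$ with two vector bundle structures. Let $\Delta_n\simeq\bo(n)$ be its diagonal. Adding a trivial line gives a map $P_{n-1}\to P_n$. Choose CW models in which $P_{n-1}$ and $\Delta_n$ are subcomplexes of $P_n$ meeting in $\Delta_{n-1}$, and put $R_n=P_{n-1}\cup\Delta_n$.

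Let $f\colon X\to X'$ be a homeomorphism of smooth bundles of dimension $n$ that is a product on collars of the boundaries. Let $C\subset X$ be a closed subbundle, possibly empty, near which $f$ is a diffeomorphism. The topological derivative of $f$ gives the tangent bundle of $X$ a second vector bundle structure. Along $\partial X$ both structures are split by the outward normal, and over $C$ they coincide. The classifying map therefore sends $\partial X$ to $P_{n-1}$ and $C$ to $\Delta_n$, and we obtain a map of pairs
\[
c_f\colon(X,\partial X\cup C)\longrightarrow(P_n,R_n).
\]
As a map of pairs it does not depend on the splitting over $\partial X\cap C$, so corners lying in $C$ need not be rounded.

\begin{prop}\label{prop:local}
There is a class $u_n\in\HH(P_n,R_n)$ such that, for all $f$ and $C$ as above, the image of $c_f^*u_n$ in $\HH(X,\partial X)\cong G(X)$ is $\Theta(f)$.
\end{prop}

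\begin{proof}
Let $\gamma$ be the universal Euclidean bundle over $P_n$. By Theorem~\ref{thm:index}(b), its two vector bundle structures give two lifts of $e^t(\gamma)$ along $\eta$, relative to $P_{n-1}$. Their difference is a point of $\Gamma(P_n,P_{n-1};\gamma,\h)$. Over the pair $(\Delta_n,\Delta_{n-1})$ it is the difference of a lift with itself, so it is canonically null there. It thus defines a point of $\Gamma(P_n,R_n;\gamma,\h)$, and we let $u_n$ be its rational class.

Pulling back along $c_f$ gives the difference of the lifts of $e^t(\tau)$ determined by the smooth structures of $X$ and $X'$. The elements $\lambda(X)$ and $f^*\lambda(X')$ are obtained from these two lifts by applying $\wp$ and appending the path from $\wp e^t(\tau)$ to $\chi^\%(X)$. That path depends only on the topological bundle, so it cancels in the difference.
\end{proof}

\begin{corollary}[Excision]\label{cor:excision}
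Suppose that $X=C\cup Y$ is the union of two smooth codimension zero subbundles along a common face, and that $f\colon X\to X'$ is a diffeomorphism near $C$. Then $\Theta(f)$ is the image in $G(X)$ of the class of $f|_Y\colon Y\to f(Y)$.
\end{corollary}

\begin{proof}
The map $c_f$ restricts to $c_{f|_Y}\colon(Y,\partial Y)\to(P_n,R_n)$. So $c_f^*u_n$ corresponds to $c_{f|_Y}^*u_n$ under the excision isomorphism $\HH(X,\partial X\cup C)\cong\HH(Y,\partial Y)$. The resulting map $\HH(Y,\partial Y)\to\HH(X,\partial X)$ is extension by zero, which is Poincar\'e dual to $G(Y)\to G(X)$.
\end{proof}

\subsection{Fibers of large even dimension}\label{subsec:large}

\begin{theorem}[Farrell--Hsiang~\cite{FH78}, with the stable range of~\cite{Igu88}]\label{thm:FH}
Fix $q$. For all sufficiently large even $d$, we have $\pi_i\bdiff_\partial(D^d)\otimes\Q=0$ for $1\le i\le q$.
\end{theorem}

For $d\ge5$, the space $\Top(d)/\Or(d)$ is simply connected, its homotopy groups are finite in degrees at most $d$, and Morlet's theorem gives $\bdiff_\partial(D^d)\simeq\Omega^d_0(\Top(d)/\Or(d))$; see~\cite[Essay V]{KS77}. Theorem~\ref{thm:FH} and the rational Hurewicz theorem therefore give
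\begin{equation}\label{eq:conn}
\widetilde H_i(\Top(d)/\Or(d);\Q)=0\qquad\text{for } i\le d+q,
\end{equation}
for all sufficiently large even $d$. By~\cite[\S4]{RW17}, any even $d\ge q+5$ will do.

\begin{prop}\label{prop:large}
Let $g\colon M_1\to M_0$ be a homeomorphism of smooth bundles that is a diffeomorphism near $\partial M_1$. If their dimension $d$ is even and large enough for~\eqref{eq:conn} to hold, then $\Theta(g\times\id_I)=0$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:local} with $C=\partial M_1\times I$. The two vector bundle structures over $M_1\times I$ arise from those over $M_1$ by adding a trivial line, with outward normal $-\partial/\partial t$ at $t=0$ and $\partial/\partial t$ at $t=1$. The same recipe applies to the universal bundle over $P_d$. Hence $c_{g\times\id}$ factors as
\[
(M_1,\partial M_1)\times(I,\partial I)\xrightarrow{\ c_g\times\id\ }(P_d,\Delta_d)\times(I,\partial I)\longrightarrow(P_{d+1},R_{d+1}).
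\]

The first projection $P_d\to\bo(d)$ has fiber $\Top(d)/\Or(d)$, and $\Delta_d$ is a section of it. By~\eqref{eq:conn} and the Serre spectral sequence, the pair $(P_d,\Delta_d)$ has no cohomology in degrees at most $d+q$, with coefficients in any rational local system. So the middle pair above has none in degrees at most $d+q+1$. The left pair has no cohomology in higher degrees, since its total space has dimension $d+q+1$. The composite is thus zero on cohomology in every degree, and $c_{g\times\id}^*u_{d+1}=0$.
\end{proof}

\section{Calculations of the smooth structure class}

We now determine how the two ends of a family behave under stabilization, and then prove the two theorems. We abbreviate $\Theta(W,\partial_iW)$ to $\Theta_i(W)$.

\subsection{The two ends and stabilization}

We have $h=(g\times\id_I)\circ(\id_{M_1}\times r)\circ\bar h$, and $\id_{M_1}\times r$ is a diffeomorphism. So~\eqref{eq:comp} and~\eqref{eq:def} give
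\begin{equation}\label{eq:diff}
\Theta_0(W)-\Theta_1(W)=\Theta(g\times\id_I).
\end{equation}

\begin{lemma}\label{lem:sign}
Every topologically trivial family satisfies $\Theta_1(\sigma W)=-\Theta_1(W)$.
\end{lemma}

\begin{proof}
We first compute the class of the homeomorphism $v$ in~\eqref{eq:top}. Identifying $I$ with $[1,2]$ by translation, we can factor $v$ as
\[
W\cup_{M_1}\overline W\xrightarrow{\ \id\,\cup\,\bar h\ }W\cup_{M_1}(M_1\times[1,2])\xrightarrow{\ h\,\cup\,(g\times\id)\ }M_0\times[0,2].
\]
The first map is a diffeomorphism near $W$, because $\bar h$ is the identity on a collar of $M_1$. By Corollary~\ref{cor:excision} its class is $\Theta(\bar h)=\Theta_1(W)$. Since $h=g\times\id$ on a collar of $M_1$, the second map is obtained from $h$ by stretching that collar in the source and in the target. These stretchings are diffeomorphisms, so its class is $\Theta(h)=\Theta_0(W)$. By~\eqref{eq:comp},
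\[
\Theta(v)=\Theta_0(W)+\Theta_1(W).
\]

Now apply~\eqref{eq:diff} to $\sigma W$, whose top homeomorphism is $v$, and apply Theorem~\ref{thm:stable} to the family $(V,v)$. This gives
\[
\Theta_0(\sigma W)-\Theta_1(\sigma W)=\Theta(v\times\id_I)=\Theta(v)=\Theta_0(W)+\Theta_1(W).
\]
The lemma follows, since $\Theta_0(\sigma W)=\Theta_0(W)$ by Theorem~\ref{thm:stable}.
\end{proof}

\subsection{Proof of the duality theorem}

\begin{theorem}\label{thm:duality}
If $W\to B$ is a topologically trivial family of smooth h-cobordisms of fiber dimension $n$, then $\Theta(W,\partial_0W)=(-1)^{n-1}\Theta(W,\partial_1W)$.
\end{theorem}

\begin{proof}
Choose $k\ge0$ so that $d=n-1+k$ is even and~\eqref{eq:conn} holds. The ends of $\sigma^kW$ have dimension $d$, so~\eqref{eq:diff} and Proposition~\ref{prop:large} give $\Theta_0(\sigma^kW)=\Theta_1(\sigma^kW)$. By Theorem~\ref{thm:stable} and Lemma~\ref{lem:sign},
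\[
\Theta_0(W)=\Theta_0(\sigma^kW)=\Theta_1(\sigma^kW)=(-1)^k\,\Theta_1(W).
\]
Finally, $k\equiv n-1\pmod 2$.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{theorem}\label{thm:vanishing}
Let $W\to B$ be a topologically trivial family of smooth h-cobordisms from $M$ to $M'$. If the fibers of $M$ are even dimensional, with or without boundary, then $\Theta(W,M)-\Theta(W,M')=0$.
\end{theorem}

\begin{proof}
Here $n-1$ is even, so the sign in Theorem~\ref{thm:duality} is $+1$.
\end{proof}

This includes the variants in~\cite[\S6.3]{Jai21} for fibers with boundary and for even dimensional ends of the form $M\times I^k$.

\end{document}
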